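\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\1{\mathbf 1}
\def\Ac{\mathcal A}\def\Cc{\mathcal C}\def\Ec{\mathcal E}\def\Gc{\mathcal G}
\def\Kc{\mathcal K}\def\Tc{\mathcal T}\def\Uc{\mathcal U}\def\Wc{\mathcal W}
\def\eps{\varepsilon}\def\op{\mathrm{op}}\def\Id{\mathrm{Id}}\def\kk{\mathsf k}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

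\title{Exact constants in functional quantization and empirical Wasserstein approximation of It\^o processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order asymptotics of two approximations of an It\^o process in the supremum norm. The $n$-point quantization error multiplied by $\sqrt{\log n}$ converges, and the Wasserstein error of $N$ independent samples multiplied by $\sqrt{\log N}$ converges almost surely. Each limit is a moment of an additive functional of the diffusion matrix, whose integrand is an information rate of Brownian motion. The diffusion matrix may be path dependent, degenerate, discontinuous and unbounded in time. We need only $L\log L$ integrability of its trace and $L(\log L)^{1/2}$ integrability of the drift, together with moment conditions. None of the logarithms in our hypotheses can be lowered. The sampling constant is strictly larger than the quantization constant unless the martingale part vanishes. For Wiener measure this proves the conjectured existence of the empirical limit, and we show that the limit exceeds the nearest-sample constant.
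\end{abstract}

\noindent\textbf{MSC2020 subject classification:} Primary 60B10; Secondary 49Q22, 60H05, 94A34.

\tableofcontents

\section{Introduction}

Let $X$ be an $\R^d$-valued It\^o process with drift $a$, diffusion integrand $H$ and path law $\mu$. One can replace $\mu$ by finitely many paths either by choosing the best $n$ paths, with $L^q$ error $e_{n,q}(X)$, or by drawing $N$ independent paths, with error $\Wc_p(\mu_N,\mu)$. He and Yuan \cite{HY} proved that in the supremum norm these errors are $O((\log n)^{-1/2})$ and $O((\log N)^{-1/2})$ in mean. They assume that $X_0$, $a$ and $H$ are bounded uniformly in time by a random variable in $L^\rho$, with $p,q<\rho$. Three questions remain. Do the normalized errors converge? Is sampling asymptotically as good as optimal quantization? How much integrability is needed?

We answer all three. Put $c=HH^\top$. Theorem~\ref{thm:const} constructs continuous, positively homogeneous functions $\kappa$ and $\hat\kappa$ of a covariance matrix, and Theorems~\ref{thm:quant} and~\ref{thm:emp} give
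\begin{align*}
\sqrt{\log n}\;e_{n,q}(X)&\longrightarrow\Big(\E\Big[\Big(\int_0^1\kappa(c_s)\,ds\Big)^{q/2}\Big]\Big)^{1/q},\\
\sqrt{\log N}\;\Wc_p(\mu_N,\mu)&\longrightarrow\Big(\E\Big[\Big(\int_0^1\hat\kappa(c_s)\,ds\Big)^{p/2}\Big]\Big)^{1/p}\quad\text{almost surely and in }L^p.
\end{align*}
Both limits hold throughout the class of \cite{HY}, and the lower bounds hold for every It\^o process. For the upper bounds, boundedness in time is replaced by two Orlicz conditions, and the gap $\rho>p,q$ by a logarithmic factor in the moment. Proposition~\ref{prop:sharp} shows that each of these logarithms is optimal. Moreover $\kappa(\Sigma)<\hat\kappa(\Sigma)$ for every $\Sigma\ne0$, so sampling loses a constant factor.

The proofs have three ingredients. The first is a seminorm, the average of the $r$ largest dyadic oscillations of a path. Its balls have metric entropy $O(r)$, and it satisfies an inequality of Burkholder--Davis--Gundy type in which the quadratic variation is replaced by an $L\log L$ norm. Consequently $X$ differs from a Gaussian process with step volatility, chosen from a finite list, by a remainder that is cheap to encode.

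The second is a decomposition of these Gaussian processes into independent Brownian blocks. Mutual information is superadditive over the blocks, which gives both lower bounds. Random coding gives the upper bound for quantization.

The third is needed for sampling. Passing through a quantizer loses a constant, so we construct a coupling of $\mu$ with itself directly. The remainder depends on the Gaussian part, and the two copies must have nearly the same remainder. We use reverse hypercontractivity to show that every set which is not too small contains many close pairs. A maximality argument turns this into a coupling of bounded density, which can be realized on the sample.

\subsection{Related work}

For Brownian motion, Dereich, Fehringer, Matoussi and Scheutzow \cite{DFMS} found the quantization order, and Dereich and Scheutzow \cite{DS} proved that the constant exists by concatenating block codes. Dereich \cite{D} obtained the exact formula for Markov diffusions with a scalar, H\"older continuous diffusion coefficient. His proof uses a time change, which is unavailable for a matrix coefficient. Luschgy and Pag\`es \cite{LP} treated general integrands with distortion in $L^s([0,1])$. The general supremum-norm bound is due to He and Yuan \cite{HY}, whose later paper \cite{HY2} concerns the adapted Wasserstein distance. Our Lemma~\ref{lem:cover} is their count of dyadic forests, and our almost sure argument uses their truncation. The role of $L\log L$ in deterministic adaptive approximation goes back to DeVore \cite{DeV}.

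For the empirical measure of Brownian motion, Boissard and Le Gouic \cite{BLG} found the order. Let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the unit ball. Coste \cite{C} placed the limit points of $\sqrt{\log N}\,\Wc_p$ in $[\sqrt{2\lambda_d},4\sqrt{2\lambda_d}]$ and conjectured convergence. He also asked whether the limit is the constant $\sqrt{\Kc_d}$ of Dereich and Lifshits \cite{DL}, which governs the distance from a new path to its nearest sample. We prove that the limit exists and lies in $(\sqrt{\Kc_d},2\sqrt{\lambda_d}]$.

The function $\hat\kappa$ is a rate-distortion function with prescribed output law, a notion studied for memoryless sources by Saldi, Linder and Y\"uksel \cite{SLY}. The use of reverse hypercontractivity to make a symmetric pair hit one set twice is due to H\k{a}z{\l}a, Holenstein and Mossel \cite{HHM}. The passage from a coupling to a sample is a form of Wyner's soft covering \cite{Wy}. The coupling behind our bound $4\lambda_d$ uses time reversal, as in the Brownian versions of Burke's theorem \cite{OY}.

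Section~2 contains the statements, Section~3 two applications, and Section~4 the proofs.

\section{Main results}
\subsection{Notation and conventions}

The time interval is $[0,1]$; a linear change of time gives any other horizon. We equip $\Cc^d=C([0,1];\R^d)$ with $\|x\|_\infty=\sup_s|x_s|$, where $|\cdot|$ is Euclidean. For matrices, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_\op$ the operator norm. The cone of nonnegative symmetric $d\times d$ matrices is $\mathbb S_+$. We write $I(\cdot\,;\cdot)$, $\KL(\cdot\mid\cdot)$ and $\Ent(\cdot)$ for mutual information, relative entropy and Shannon entropy, with natural logarithms. The letter $C$ denotes a constant that depends only on $d$ and may change between occurrences.

An \emph{It\^o process} is a process
\[
X_u=X_0+\int_0^ua_s\,ds+\int_0^uH_s\,dW_s,\qquad c_s:=H_sH_s^\top,
\]
on a filtered space satisfying the usual conditions. Here $W$ is a Brownian motion of any finite dimension, $a$ and $H$ are progressively measurable, and $\int_0^1(|a_s|+\|H_s\|^2)\,ds<\infty$ almost surely. Let $\mu$ be its law, let $X_1,X_2,\dots$ be independent copies, and put $\mu_N=\frac1N\sum_{i\le N}\delta_{X_i}$. The distance $\Wc_p$ is taken with respect to $\|\cdot\|_\infty$, and
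\[
e_{n,q}(X):=\inf_{\Ac\subset\Cc^d,\ |\Ac|\le n}\big(\E\,d_\infty(X,\Ac)^q\big)^{1/q},\qquad d_\infty(x,\Ac):=\min_{y\in\Ac}\|x-y\|_\infty .
\]

Set $\psi(x):=x\sqrt{\log(e+x)}$. Both $\psi$ and $\psi^2$ are convex and doubling. For a vector- or matrix-valued function $f$ on $[0,1]$, define the Luxemburg norms
\[
\|f\|_{(j)}:=\inf\Big\{\lambda>0:\int_0^1\psi(|f_s|/\lambda)^j\,ds\le1\Big\},\qquad j=1,2.
\]
Note that $\|f\|_{L^2}\le\|f\|_{(2)}$.

\begin{assumption}[with exponent $q\ge1$]\label{ass}
The variable $\Theta_X:=|X_0|+\|a\|_{(1)}+\|H\|_{(2)}$ satisfies $\E\Theta_X^q<\infty$.
\end{assumption}

\subsection{Two Brownian information rates}

For a path $x$ on an interval, let $[x]:=\min_{z\in\R^d}\sup_u|x_u-z|$. For $t>0$ and $\sigma\in\mathbb S_+$, define
\begin{align*}
R(t,\sigma)&:=\inf\{I(w;Y):[\sigma w-Y]\le1\text{ a.s.}\},\\
\hat R(t,\sigma)&:=\inf\{I(w;w'):[\sigma(w-w')]\le1\text{ a.s.}\}.
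\end{align*}
Here $w$ and $w'$ are standard $d$-dimensional Brownian motions on $[0,t]$, and $Y$ is any random continuous path. The infima run over all joint laws. Clearly $R\le\hat R$.

\begin{theorem}\label{thm:const}
\textup{(i)} The limits $\kappa(\sigma^2):=\lim_{t\to\infty}R(t,\sigma)/t$ and $\hat\kappa(\sigma^2):=\lim_{t\to\infty}\hat R(t,\sigma)/t$ exist uniformly for $\|\sigma\|\le1$. The functions $\kappa$ and $\hat\kappa$ are continuous and positively $1$-homogeneous on $\mathbb S_+$.

\textup{(ii)} There is $\theta_d>0$ such that, for every $\Sigma\in\mathbb S_+$,
\[
\frac{\pi^2}8\|\Sigma\|_\op\le\kappa(\Sigma),\qquad \kappa(\Sigma)+\theta_d\|\Sigma\|_\op\le\hat\kappa(\Sigma)\le4\lambda_d\|\Sigma\|_\op .
\]
Moreover, $\hat\kappa(\Id)>\Kc_d$.
\end{theorem}
\begin{proof}See Subsections~\ref{ss:main} and~\ref{ss:const}.\end{proof}

For an It\^o process, we set
\[
\Gamma:=\int_0^1\kappa(c_s)\,ds,\qquad\hat\Gamma:=\int_0^1\hat\kappa(c_s)\,ds .
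\]

\subsection{Functional quantization}

\begin{theorem}\label{thm:quant}
Let $q\ge1$.

\textup{(i)} Every It\^o process satisfies $\liminf_n\sqrt{\log n}\,e_{n,q}(X)\ge(\E\Gamma^{q/2})^{1/q}$.

\textup{(ii)} Suppose that Assumption~\ref{ass} holds with exponent $q$ and that
\begin{equation}\label{eq:loglog}
\mathsf m_q:=\E\Big[\|X\|_\infty^q\big(\log\log(e^e+\|X\|_\infty)\big)^{q/2}\Big]<\infty .
\end{equation}
Then
\[
\lim_{n\to\infty}\sqrt{\log n}\;e_{n,q}(X)=(\E\Gamma^{q/2})^{1/q}.
\]
In addition, $e_{n,q}(X)^q\le C_{d,q}(1+\E\Theta_X^q+\mathsf m_q)(\log n)^{-q/2}$ for all $n\ge2$.
\end{theorem}
\begin{proof}See Subsection~\ref{ss:main}.\end{proof}

\begin{remark}
The envelope $\Lambda_X$ of \cite{HY} dominates $\Theta_X$ up to a constant, and $\E\Lambda_X^\rho<\infty$ implies $\E\|X\|_\infty^\rho<\infty$. Hence part \textup{(ii)} contains the upper bound of \cite[Theorem~2.1]{HY}. For a scalar coefficient, $c=\sigma^2\Id$ and $\Gamma=\kappa(\Id)\int_0^1\sigma_s^2\,ds$, which recovers the formula of \cite{D}.
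\end{remark}

\subsection{Empirical Wasserstein distance}

\begin{theorem}\label{thm:emp}
Let $p\ge1$.

\textup{(i)} Every It\^o process satisfies $\liminf_N(\log N)^{p/2}\,\E\Wc_p^p(\mu_N,\mu)\ge\E\hat\Gamma^{p/2}$.

\textup{(ii)} Suppose that Assumption~\ref{ass} holds with exponent $p$ and that
\begin{equation}\label{eq:log}
\E\,\psi(\|X\|_\infty)^p<\infty .
\end{equation}
Then, almost surely and in $L^p$,
\[
\lim_{N\to\infty}\sqrt{\log N}\;\Wc_p(\mu_N,\mu)=(\E\hat\Gamma^{p/2})^{1/p}.
\]
\end{theorem}
\begin{proof}See Subsection~\ref{ss:main}.\end{proof}

\begin{remark}
For Wiener measure the limit is $\sqrt{\hat\kappa(\Id)}$ for every $p$. Since $\Kc_d\ge2\lambda_d$ by \cite{DL}, in dimension one it lies in $(\pi/2,\pi/\sqrt2]$. We do not obtain closed forms for $\kappa$ or $\hat\kappa$, even when $d=1$.
\end{remark}

\subsection{Optimality of the hypotheses}

The hypotheses are not necessary for each individual process. As integrability conditions, however, they cannot be weakened by any factor tending to zero, even if one asks only for the order of the error.

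\begin{proposition}\label{prop:sharp}
Let $d=1$ and $p,q\ge1$, and let $\chi:[0,\infty)\to(0,1]$ decrease to $0$.

\textup{(i)} There are a process $X=\int H\,dW$ with $\int_0^1(\chi\psi)(|H_s|)^2ds\le1$ a.s., and a process $X=\int a\,ds$ with $\int_0^1(\chi\psi)(|a_s|)\,ds\le1$ a.s., for each of which $\|X\|_\infty$ has all moments and $\limsup_n\sqrt{\log n}\,e_{n,1}(X)=\infty$.

\textup{(ii)} There is a constant process $X\equiv X_0\in L^q$ for which \eqref{eq:loglog} holds after inserting the factor $\chi(\|X\|_\infty)^q$, and $\limsup_n\sqrt{\log n}\,e_{n,q}(X)=\infty$.

\textup{(iii)} There is a constant process $X\equiv X_0\in L^p$ with $\E(\chi\psi)(\|X\|_\infty)^p<\infty$ and $\limsup_N\sqrt{\log N}\,\E\Wc_p(\mu_N,\mu)=\infty$.
\end{proposition}
\begin{proof}See Subsection~\ref{ss:sharp}.\end{proof}

Since $\Wc_1(\mu_N,\mu)\ge e_{N,1}(X)$, part (i) also applies to sampling.

\section{Applications}

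\subsection{Path-dependent SDEs}

\begin{corollary}
Let $X$ be a continuous adapted solution of $dX_s=b(s,X_{s\wedge\cdot})\,ds+\sigma(s,X_{s\wedge\cdot})\,dW_s$. Assume that $b$ and $\sigma$ are Borel, that $|b(s,x)|+\|\sigma(s,x)\|\le L(1+\|x\|_\infty)$, and that $X_0\in L^\rho$. Then the limits in Theorems~\ref{thm:quant} and~\ref{thm:emp} hold for $1\le p,q<\rho$.
\end{corollary}
\begin{proof}
The standard moment estimate gives $\E\|X\|_\infty^\rho<\infty$; see the proof of \cite[Proposition~3.2]{HY}. Also $\Theta_X\le C_L(1+\|X\|_\infty)$.
\end{proof}

\subsection{Integrands controlled only in mean}

Example~2.5 of \cite{HY} shows that $\sup_s\E\|H_s\|^2<\infty$ does not imply the Brownian order. Any higher exponent gives the exact limits.

\begin{corollary}
If $\E|X_0|^\rho+\E\int_0^1(|a_s|^\rho+\|H_s\|^\rho)\,ds<\infty$ for some $\rho>2$, then the limits in Theorems~\ref{thm:quant} and~\ref{thm:emp} hold for $1\le p,q<\rho$.
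\end{corollary}
\begin{proof}
Both Luxemburg norms are dominated by the $L^\rho([0,1])$ norm up to a constant. The Burkholder--Davis--Gundy inequality gives $\E\|X\|_\infty^\rho<\infty$.
\end{proof}

\section{Technical results and proofs}

\subsection{An oscillation seminorm}

For an integer $r\ge1$, let $\mathcal D_r$ consist of the intervals $[(i-1)2^{-\ell}/r,\,i2^{-\ell}/r]\subset[0,1]$ with $\ell\ge0$. Put $\osc_Jx:=\sup_{u,u'\in J}|x_u-x_{u'}|$ and
\[
|x|_r:=\sup\Big\{\frac1r\sum_{J\in\mathcal J}\osc_Jx:\ \mathcal J\subset\mathcal D_r,\ |\mathcal J|=r\Big\}.
\]
This is a seminorm. It satisfies $|x|_r\le2\|x\|_\infty$ and, for every $\eps\ge0$,
\begin{equation}\label{eq:kyfan}
|x|_r\le\eps+\frac1r\sum_{J\in\mathcal D_r}(\osc_Jx-\eps)_+ .
\end{equation}

\begin{lemma}\label{lem:cover}
For $\eps>0$, the set $\{x\in\Cc^d:x_0=0,\ |x|_r\le\eps\}$ is covered by $e^{Cr}$ balls of radius $C\eps$.
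\end{lemma}
\begin{proof}
Fewer than $r$ members of $\mathcal D_r$ carry an oscillation larger than $\eps$. Start from the $r$ intervals with $\ell=0$, and bisect an interval whenever its oscillation exceeds $\eps$. The resulting forest has fewer than $3r$ nodes, so it is described by $3r$ bits, and it has fewer than $2r$ leaves. Round the values of $x$ at the leaf endpoints to $\eps\mathbb Z^d$. Each rounded value leaves at most $5^d$ possibilities for the next. Linear interpolation of the rounded values is within $(1+\sqrt d)\eps$ of $x$.
\end{proof}

\begin{lemma}\label{lem:bdg}
Let $A=\int a\,ds$ and $M=\int H\,dW$, with $\|a\|_{(1)}+\|H\|_{(2)}<\infty$ a.s.

\textup{(a)} Almost surely, $\sqrt r\,|A|_r\le C\|a\|_{(1)}$ and $\sqrt r\,|A|_r\to0$.

\textup{(b)} For $\beta,\lambda>0$, we have $\P(\sqrt r\,|M|_r>\lambda,\ \|H\|_{(2)}\le\beta)\le C\beta/\lambda$.

\textup{(c)} For $q\ge1$, we have $\E(\sqrt r\,|M|_r)^q\le C_{d,q}\E\|H\|_{(2)}^q$. If the right side is finite, the variables $(\sqrt r\,|M|_r)^q$, $r\ge1$, are uniformly integrable.
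\end{lemma}
\begin{proof}
Put $\eps=r^{-1/2}$.

\step{Step 1. The drift.} By homogeneity, assume $\int\psi(|a|)\le1$. The part of $a$ where $|a|>e^r$ has $L^1$ norm at most $\eps$, so it contributes at most $\eps$ to $|A|_r$. The other part $a'$ satisfies
\[
\sum_{J\in\mathcal D_r}\Big(\int_J|a'|-\eps\Big)_+\le\sum_{\ell\ge0}\int_0^1|a'|\1_{\{|a'|>2^\ell\}}\le C\int_0^1|a'|\log(e+|a'|)\le C\sqrt r .
\]
Now \eqref{eq:kyfan} gives the bound in (a). Bounded functions are dense for $\|\cdot\|_{(1)}$, and for them $|A|_r=O(1/r)$. This gives the limit.

\step{Step 2. A first moment.} Suppose that $\int_0^1\psi(\|H\|)^2\le\1_F$ for an event $F$. The function $f(y)=y^2/(1+y)$ is increasing, convex and doubling, and $(u-1)_+\le f(u^2)$. Put $\phi=\|H\|^2$. The Burkholder--Davis--Gundy inequality for doubling functions \cite[Theorem~IV.4.10]{RY} gives $\E f(r(\osc_JM)^2)\le C\,\E f(r\int_J\phi)$. By Jensen's inequality,
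\[
\E\sum_{J\in\mathcal D_r}\Big(\frac{\osc_JM}\eps-1\Big)_+\le Cr\,\E\int_0^1\sum_{\ell\ge0}2^\ell f(2^{-\ell}\phi)\le Cr\,\E\int_0^1\phi\log(e+\phi)\le Cr\,\P(F).
\]
As $M=0$ outside $F$, \eqref{eq:kyfan} yields
\begin{equation}\label{eq:first}
\E\sqrt r\,|M|_r\le C\,\P(F).
\end{equation}

\step{Step 3. Stopping.} The processes $u\mapsto\|H\1_{[0,u]}\|_{(2)}$ and $u\mapsto\sqrt r\,|M_{u\wedge\cdot}|_r$ are continuous, nondecreasing and adapted. Let $\varsigma_\beta$ be the first time the former exceeds $\beta$, capped at $1$. Applying \eqref{eq:first} to $\beta^{-1}H\1_{[0,\varsigma_\beta]}$ proves (b).

Let $\tau$ be the first time the latter reaches $\lambda$. Apply \eqref{eq:first} to $(\delta\lambda)^{-1}H\1_{(\tau,\varsigma_{\delta\lambda}]}$ with $F=\{\tau\le1\}$. The triangle inequality for $|\cdot|_r$ gives
\[
\P\big(\sqrt r\,|M|_r>2\lambda,\ \|H\|_{(2)}\le\delta\lambda\big)\le C\delta\,\P(\sqrt r\,|M|_r\ge\lambda).
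\]
We may assume $\E\|H\|_{(2)}^q<\infty$, and then $\E|M|_r^q\le2^q\E\|M\|_\infty^q<\infty$. Integrating against $\lambda^{q-1}d\lambda$ with $\delta$ small proves the inequality in (c). Finally, split $M$ at $\varsigma_\beta$. For the first part, $\sqrt r\,|\cdot|_r$ is bounded in $L^{2q}$. For the second, its $q$th moment is at most $C_{d,q}\E[\|H\|_{(2)}^q;\|H\|_{(2)}>\beta]$. This proves uniform integrability.
\end{proof}

\begin{lemma}\label{lem:univ}
There are codebooks $\Uc_r$, $r>0$, with $|\Uc_r|\le e^r$ and the following property. Under the hypotheses of Theorem~\ref{thm:quant}\textup{(ii)}, the variables $(\sqrt r\,d_\infty(X,\Uc_r))^q$ are uniformly integrable, and their means are at most $C_{d,q}(1+\E\Theta_X^q+\mathsf m_q)$.
\end{lemma}
\begin{proof}
For an integer $k\ge1$, put $n_k(x)=|x_0|+\sqrt k\,|x|_k\le3\sqrt k\,\|x\|_\infty$. By Lemma~\ref{lem:cover}, the set $\{n_k\le1\}$ has a $C/\sqrt k$-net $\mathcal B$ of size $e^{Ck}$. Let $\mathcal V_k$ be the union of $\{0\}$ and the sets $2^j\mathcal B$, $0\le j\le e^k$. Then $|\mathcal V_k|\le e^{Ck}$.

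If $n_k(x)\le2^{\lfloor e^k\rfloor}$, then $\sqrt k\,d_\infty(x,\mathcal V_k)\le C(1+n_k(x))$. Otherwise $k\le C\log\log(e^e+\|x\|_\infty)$, and we use the zero path. Thus
\[
\sqrt k\,d_\infty(x,\mathcal V_k)\le C\Big(1+n_k(x)+\|x\|_\infty\sqrt{\log\log(e^e+\|x\|_\infty)}\Big).
\]
Take $\Uc_r=\mathcal V_{\lfloor r/C\rfloor}$, with $\mathcal V_0=\{0\}$, and apply Lemma~\ref{lem:bdg}.
\end{proof}

\begin{lemma}\label{lem:part}
Let $w$ be a standard Brownian motion or Brownian bridge on $[0,t]$, and let $\alpha>0$. Up to a null set, the path space has a countable Borel partition into cells of diameter at most $\alpha$ such that $h(x):=-\log\P(w\in\text{the cell of }x)$ satisfies $(\E h(w)^2)^{1/2}\le C(1+t/\alpha^2)$.
\end{lemma}
\begin{proof}
By scaling, take $t=1$. Let $r(x)$ be the least power of two such that $|x|_r\le\alpha/C$. Lemma~\ref{lem:bdg}(c) with $q=6$ gives $\P(r(w)>r)\le C(\alpha^2r)^{-3}$. The same holds for the bridge, since $u\mapsto uz$ has seminorm $|z|/r$. Hence $\E r(w)^2\le C(1+\alpha^{-2})^2$.

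By Lemma~\ref{lem:cover}, the set $\{x:x_0=0,\ r(x)=r\}$ splits into at most $e^{Cr}$ cells of diameter at most $\alpha$. Therefore $\P(h(w)>(C+1)r(w)+y)\le\sum_re^{-r-y}\le e^{-y}$, and the claim follows.
\end{proof}

\subsection{Couplings on Brownian blocks}

Let $\mathsf W$ be Wiener measure on $[0,t]$. The first lemma repairs a coupling whose marginals and distance constraint are only approximately correct.

\begin{lemma}\label{lem:repair}
Let $t\ge1$, $\delta\in[0,1]$ and $\|\sigma\|\le1$. Let the laws of $\tilde w$ and $\tilde w'$ be within $\delta$ of $\mathsf W$ in total variation.

\textup{(a)} If $\P([\sigma\tilde w-Y]>1)\le\delta$, then $R(t,\sigma)\le I(\tilde w;Y)+1+Ct\sqrt\delta$.

\textup{(b)} Let $\mathsf p\le2\|\cdot\|_\infty$ be a seminorm with $\P(\mathsf p(\tilde w-\tilde w')>1)\le\delta$. Then there is an exchangeable pair of Brownian motions with $\mathsf p(w-w')\le1$ a.s.\ and $I(w;w')\le I(\tilde w;\tilde w')+1+Ct\sqrt\delta$.
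\end{lemma}
\begin{proof}
Pass $\tilde w$ and $\tilde w'$ independently through the kernels of maximal couplings with $\mathsf W$. The outputs $w,w'$ are Brownian, the mutual information does not increase, and the event $F$ on which the constraint fails has probability at most $3\delta$. In (b), also average the joint law with its transpose. By convexity of $\KL(\cdot\mid\mathsf W\otimes\mathsf W)$, this does not increase the information.

Take the partition of Lemma~\ref{lem:part} with $\alpha=1/2$. Let $U$ be the cell of $w$ on $F$, and a dummy symbol outside $F$. Gibbs' inequality and the Cauchy--Schwarz inequality give
\[
\Ent(U)\le\log2+\E[h(w);F]\le1+Ct\sqrt\delta .
\]
In (a), replace $Y$ on $F$ by $\sigma$ times a fixed member of the cell $U$. In (b), replace $w'$ on $F$ by a conditionally independent copy of $w$ given $U$. Since $F$ is symmetric, the new pair is exchangeable. In both cases the constraint now holds a.s. The new output is generated from the old one and $U$, so the information increases by at most $\Ent(U)$.
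\end{proof}

Taking $\delta=1$ and independent paths in (b), we obtain a constant $C_0=C_0(d)$ with
\begin{equation}\label{eq:C0}
R(t,\sigma)\le\hat R(t,\sigma)\le C_0t\qquad(t\ge1,\ \|\sigma\|\le1).
\end{equation}

To concatenate couplings without accumulating errors, we pass to bridges.

\begin{lemma}\label{lem:bridge}
For $\alpha\in(0,1)$ there is $t_1=t_1(d,\alpha)$ with the following property. If $t\ge t_1$ and $\|\sigma\|\le1$, there is an exchangeable pair $(B,B')$ of standard Brownian bridges on $[0,t]$ such that
\[
\|\sigma(B-B')\|_\infty\le1+2\alpha\ \text{ a.s.},\qquad I(B;B')\le\hat R(t,\sigma)+\alpha t .
\]
\end{lemma}
\begin{proof}
Let $\theta\in(0,1)$ and $\theta^{-2}\le\ell<t/2$. Take Brownian motions $x,x'$ admissible for $\hat R(t,\sigma)$, with $I(x;x')\le\hat R(t,\sigma)+1$. Let $z$ be the center of the smallest ball containing the range of $\sigma(x-x')$. Let $\Pi$ be the spectral projection of $\sigma$ for the eigenvalues at least $\theta$. Then $D:=\Pi(x-x')-\sigma^{-1}\Pi z$ satisfies $|\sigma D|\le1$ and $|D|\le1/\theta$.

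For a path $y$, put $Fy=\int\Pi\1_{[\ell,t-\ell]}\,dy$ and $Gy=y-Fy$. Let $g$ start at $0$ and have slope $D_\ell/\ell$ on $[0,\ell]$, slope $0$ on $[\ell,t-\ell]$, and slope $-D_{t-\ell}/\ell$ on $[t-\ell,t]$. With an independent Brownian motion $\xi$, define
\[
w=Fx+G\xi,\qquad w'=Fx'+G(\xi-g).
\]
The difference $w-w'$ equals $D$ on $[\ell,t-\ell]$, vanishes at $0$ and $t$, and is linear on the two end intervals. Hence $|\sigma(w-w')|\le1$.

Given $(x,x')$, the shift by $g$ has relative entropy $\frac12\int|\dot g|^2\le(\theta^2\ell)^{-1}$. By Pinsker's inequality, the law of $w'$ is within $(\theta^2\ell)^{-1/2}$ of $\mathsf W$. By the chain rule,
\[
I(x;w')\le I(x;x')+I(x;\xi-g\mid x')\le I(x;x')+1 .
\]

Apply Lemma~\ref{lem:part} to the increments of $\xi$, with diameter $\alpha/3$ on the end intervals and $\alpha/(3\theta)$ on the middle one. The triple $U$ of cells has entropy at most $C(1+(\ell+\theta^2t)/\alpha^2)$. Resample $\xi$ given $U$ to get $\bar\xi$, and put $\bar w=Fx+G\bar\xi$. This is a Brownian motion, and $\|\sigma(\bar w-w)\|_\infty\le\alpha$ because $\|\sigma(\Id-\Pi)\|_\op\le\theta$. Also
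\[
I(\bar w;w')\le I(x,U;w')\le I(x;w')+\Ent(U).
\]

Let $y^\circ_u=y_u-uy_t/t$ and $\mathsf p(y)=\|\sigma y^\circ\|_\infty/(1+2\alpha)$. Then $\mathsf p(\bar w-w')\le1$. Apply Lemma~\ref{lem:repair}(b), followed by the map $y\mapsto y^\circ$. The resulting bridges have information at most
\[
\hat R(t,\sigma)+C\big(1+(\ell+\theta^2t)/\alpha^2\big)+Ct(\theta^2\ell)^{-1/4}.
\]
Choose $\theta$ small, then $\ell$ large, then $t_1$ large.
\end{proof}

We use Borell's reverse hypercontractive inequality \cite{Bo,MORSS}. It states that if the pairs $(\zeta_k,\zeta'_k)$ are independent pairs of uniform signs with correlation $\rho\in[0,1)$, then for nonnegative $f,f'$,
\[
\E f(\zeta)f'(\zeta')\ge\|f\|_{1-\rho}\|f'\|_{1-\rho}.
\]
Replacing $f'$ by $f'(-\,\cdot)$ gives the same bound for correlation $-\rho$.

\begin{lemma}\label{lem:same}
Let $L\ge3$ and $K\ge L^4$. Let $(\xi_k,\xi_k')$, $k\le K$, be independent exchangeable pairs with values in countable sets. Put $h_k(y)=-\log\P(\xi_k=y)$, and assume $\E h_k(\xi_k)^2\le L^2$. Let $\mathsf P$ be the law of $\xi=(\xi_k)_k$. Let $\Ec$ be the set of $(x,x')$ such that, for every $k$, either $x_k=x_k'$ or $\P(\xi_k=x_k,\xi_k'=x_k')>0$.

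There is a set $\Tc$ with $\mathsf P(\Tc)\ge1-2L^2/K$ such that, whenever $0\le g\le\1_\Tc$ and $\E g(\xi)\ge e^{-K/L^5}$,
\[
\sum_{(x,x')\in\Ec}g(x)g(x')\mathsf P(x)\mathsf P(x')\ge\exp\Big(-\sum_kI(\xi_k;\xi_k')-6K\Big).
\]
\end{lemma}
\begin{proof}
Put $\Tc=\{x:\sum_k(h_k(x_k)-L^2)_+\le K\}$. Each summand has mean at most $1/4$ and variance at most $L^2$, so Chebyshev's inequality gives the bound on $\mathsf P(\Tc)$.

Let $\pi_k$ be the mixture of the laws of $(\xi_k,\xi_k')$ and $(\xi_k,\xi_k)$ with weights $1-1/L$ and $1/L$. The product $\pi=\bigotimes_k\pi_k$ is carried by $\Ec$. Write $(\xi_k^+,\xi_k^-)=(\xi_k,\xi_k')$, and take signs as above with correlation $-(1-2/L)$, independent of the pairs. By exchangeability, $((\xi_k^{\zeta_k})_k,(\xi_k^{\zeta_k'})_k)$ has law $\pi$. Apply Borell's inequality conditionally on the pairs, use $g^{2/L}\ge g$, and then apply Jensen's inequality. This gives
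\begin{equation}\label{eq:hit}
\int g(x)g(x')\,d\pi\ge(\E g(\xi))^L\ge e^{-K/L^4}.
\end{equation}

Let $i_k$ be the logarithm of the density of $\pi_k$ with respect to the product of its marginals. Then $i_k\le h_k(x_k)$. By convexity, $\int i_k\,d\pi_k\le I(\xi_k;\xi_k')+1$, and always $\int i_k^-\,d\pi_k\le1$. Put $j_k=\min(i_k^+,L^2)$. By Hoeffding's inequality,
\[
\pi\Big(\sum_kj_k>\sum_kI(\xi_k;\xi_k')+3K\Big)\le e^{-2K/L^4}.
\]
Removing this event from the integral in \eqref{eq:hit} leaves at least $\frac12e^{-K/L^4}\ge e^{-2K}$. On what remains, and for $x\in\Tc$, we have $\sum i_k\le\sum j_k+K\le\sum I(\xi_k;\xi_k')+4K$. Since $\mathsf P(x)\mathsf P(x')=e^{-\sum i_k}\pi(x,x')$ on the support of $\pi$, the claim follows.
\end{proof}

\subsection{Freezing the volatility}

Put $\sigma_s=c_s^{1/2}$, so that $\|\sigma_s\|=\|H_s\|$. After extending the probability space, we may assume that $X=X_0+A+\int\sigma\,dW$, where $A=\int a\,ds$ and $W$ is $d$-dimensional.

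A \emph{frozen volatility} is a finite family $(\sigma^v)$ of deterministic $\mathbb S_+$-valued step functions, together with a random index $V$. We require that $V$ be a Borel function of $X$ and that $\sigma^V$ be progressively measurable. Define
\[
G^v=\int\sigma^v\,dW,\qquad M=\int(\sigma-\sigma^V)\,dW,\qquad Z=X-G^V=X_0+A+M .
\]
With $m^v_s=1\vee\|\sigma_s^v\|$, put
\[
\Gamma_t^v=\frac1t\int_0^1(m_s^v)^2R(t,\sigma_s^v/m_s^v)\,ds,
\]
and define $\hat\Gamma^v_t$ in the same way from $\hat R$. If $t\ge1$ and $\int(m^v)^2\le b$, both are at most $C_0b$ by \eqref{eq:C0}.

Fix such a $v$, and let $\eps>0$. Cut each interval $J$ on which $\sigma^v$ is constant into $\lceil(m^v)^2|J|/(t\eps^2)\rceil$ equal \emph{blocks}. Denote all the blocks by $[u_k,u_{k+1}]$, $1\le k\le K$. After rescaling block $k$ to $[0,t]$, the increment of $G^v$ on it is $\eps_k\bar\sigma_kw_k$. Here the $w_k$ are independent standard Brownian motions, $\bar\sigma_k=\sigma^v/m^v$, and $\eps_k=m^v\sqrt{(u_{k+1}-u_k)/t}$. We have $\eps_k\le\eps$ and $K\ge1/(t\eps^2)$. As $\eps\to0$,
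\begin{equation}\label{eq:blocks}
\min_k\eps_k/\eps\to1,\qquad\eps^2tK\to\int_0^1(m^v)^2\le b,\qquad\eps^2\sum_kR(t,\bar\sigma_k)\to\Gamma_t^v,
\end{equation}
and likewise for $\hat R$.

An \emph{$r$-plan} is a measure $\kk\cdot(\P\otimes\P)$ on $\Omega^2$ with $0\le\kk\le e^r$, whose marginals are at most $\P$. On $\Omega^2$, primes refer to the second coordinate. In the next two propositions, the threshold for $t$ depends only on $d,\eta,b$, and $\beta$ depends only on these and $t$.

\begin{proposition}\label{prop:lower}
Let $\eta\in(0,1)$ and $b\ge1$. For all large $t$ there is $\beta>0$ with the following property. Take any It\^o process and frozen volatility, and put $\Gc=\{\int(m^V)^2\le b,\ \|\sigma-\sigma^V\|_{L^2}\le\beta\}$. Then all codebooks with $|\Ac_r|\le e^r$ and all $r$-plans $\gamma_r$ satisfy
\begin{align*}
\limsup_{r\to\infty}\P\big(\Gc\cap\{r\,d_\infty(X,\Ac_r)^2<\Gamma_t^V-\eta\}\big)&\le\eta,\\
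\limsup_{r\to\infty}\gamma_r\big(\Gc^2\cap\{r\|X-X'\|_\infty^2<\hat\Gamma_t^V-\eta\}\big)&\le\eta .
\end{align*}
\end{proposition}
\begin{proof}
Choose $\alpha\in(0,1/4)$ with $(1-3\alpha)^2\ge1-\eta/(2C_0b)$, and put $\eps_0=\sqrt{\eta/(2r)}$.

\step{Step 1. The remainder is small on most blocks.} Let $\mathcal B_r\subset\Gc$ be the event that $Z$ oscillates by more than $\alpha\eps_0$ on more than $\beta r$ nonoverlapping intervals. The drift oscillates by more than $\alpha\eps_0/2$ on at most $2\int|a|/(\alpha\eps_0)=o(r)$ such intervals.

Consider the successive times at which $M$ has moved by $\alpha\eps_0/4$ since the preceding such time. Every interval on which $M$ oscillates by more than $\alpha\eps_0/2$ contains one of them in its interior. Stop $M$ when $\tr\langle M\rangle$ exceeds $\beta^2$, which changes nothing on $\Gc$. By orthogonality of increments, the expected number of these times is then at most $16\beta^2/(\alpha\eps_0)^2$. Hence, for small $\beta$,
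\[
\limsup_r\P(\mathcal B_r)\le64\beta/(\alpha^2\eta)\le\eta/2 .
\]

\step{Step 2. Plans.} We first check that $\gamma_r(V\ne V',\ r\|X-X'\|_\infty^2\le C_0b)\to0$. The finitely many level sets of $V$ in $\Cc^d$ contain compact sets of total $\mu$-measure arbitrarily close to one. These compact sets are at positive mutual distance, and the claim follows.

It remains to fix $v$ with $\int(m^v)^2\le b$ and $\hat\Gamma_t^v>\eta$, and to show that $\gamma_r(F_r)\to0$, where
\[
F_r=(\Gc\setminus\mathcal B_r)^2\cap\{V=V'=v,\ r\|X-X'\|_\infty^2<\hat\Gamma_t^v-\eta\}.
\]
Suppose that $\gamma_r(F_r)\ge\delta_0>0$ along a sequence, and let $Q=\gamma_r(\cdot\mid F_r)$. Use the blocks for $\eps^2=(\hat\Gamma_t^v-\eta/2)/r\ge\eps_0^2$.

On $F_r$ we have $\|X-X'\|_\infty\le(1-3\alpha)\eps$. On all but $2\beta r$ blocks, both $Z$ and $Z'$ oscillate by at most $\alpha\eps$. For large $r$, each of these blocks satisfies $[\bar\sigma_k(w_k-w_k')]\le(1-\alpha)\eps/\eps_k\le1$.

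The density of $Q$ is at most $e^r/\delta_0$, and the densities of its marginals are at most $1/\delta_0$. Relative entropy with respect to a product measure is superadditive. Therefore
\begin{equation}\label{eq:super}
\sum_kI_Q(w_k;w_k')\le r+\log(1/\delta_0),\qquad\sum_k\KL(Q\circ w_k^{-1}\mid\mathsf W)\le\log(1/\delta_0),
\end{equation}
and the second bound also holds for $w_k'$.

Let $\delta_k$ be the least value of $\delta$ allowed in Lemma~\ref{lem:repair}(b) for $(w_k,w_k')$ under $Q$, with $\mathsf p=[\bar\sigma_k\,\cdot\,]$. By Pinsker's inequality and $K\ge r/(C_0bt)$, the average of the $\delta_k$ is at most $2C_0bt\beta+o(1)$. Summing the lemma over $k$ gives
\[
\sum_k\hat R(t,\bar\sigma_k)\le r+\log(1/\delta_0)+K+CtK\sqrt{2C_0bt\beta+o(1)} .
\]
Multiply by $\eps^2$ and use \eqref{eq:blocks}. We obtain $\eta/2\le b/t+Cb\sqrt{2C_0bt\beta}$, which is false for $t$ large and then $\beta$ small.

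\step{Step 3. Codebooks.} Let $Y$ be a nearest codeword to $X$. Use $\Gamma_t^v$ in place of $\hat\Gamma_t^v$, and put
\[
F_r=(\Gc\setminus\mathcal B_r)\cap\{V=v,\ r\|X-Y\|_\infty^2<\Gamma_t^v-\eta\},\qquad Q=\P(\cdot\mid F_r).
\]
Superadditivity under each conditional law $Q(\cdot\mid Y=y)$ gives
\[
\sum_kI_Q(w_k;Y)\le\Ent_Q(Y)+\log(1/\P(F_r))\le r+\log(1/\delta_0).
\]
This replaces the first bound in \eqref{eq:super}. The rest of Step~2 applies with Lemma~\ref{lem:repair}(a), the reproduction of block $k$ being the rescaled restriction of $Y/\eps_k$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\eta\in(0,1)$ and $b\ge1$. For all large $t$ there is $\beta>0$ with the following property. Take any It\^o process with $\Theta_X<\infty$ a.s.\ and any frozen volatility, and put $\Gc=\{\int(m^V)^2\le b,\ \|\sigma-\sigma^V\|_{(2)}\le\beta\}$.

\textup{(a)} There are codebooks with $|\Ac_r|\le e^r$ and $\limsup_r\P(\Gc\cap\{r\,d_\infty(X,\Ac_r)^2>\Gamma_t^V+\eta\})\le\eta$.

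\textup{(b)} There are symmetric $r$-plans carried by $\{r\|X-X'\|_\infty^2\le\hat\Gamma_t^V+\eta\}$ whose masses have lower limit at least $\P(\Gc)-\eta$.
\end{proposition}
\begin{proof}
Choose $\alpha\in(0,1)$ with $((1+7\alpha)^2-1)(C_0b+1)\le\eta/2$ and $\alpha b\le\eta/8$. Take $t\ge t_1(d,\alpha)\vee3$ so large that $Cb\log(t/\alpha)/t\le\eta/8$ for the constants $C$ below. Let $L=C(1+t/\alpha^2)\ge3$ be the bound of Lemma~\ref{lem:part}.

For each $v$ with $\int(m^v)^2\le b$, use the blocks for $\eps^2=(\Gamma_t^v+\eta/2)/r$ in (a), and for $\eps^2=(\hat\Gamma_t^v+\eta/2)/r$ in (b). In either case $\eps\ge\eps_0:=\sqrt{\eta/(2r)}$, and it suffices to reach distance $(1+7\alpha)\eps$. Also $K/(2L^5)\ge\beta_1r$, where $\beta_1^{-1}=2L^5t(C_0b+1)$.

\step{Step 1. The remainder and the block endpoints.} Put $r'=\lceil\beta_1r/C\rceil$. If $\beta$ is small, Lemma~\ref{lem:bdg}(a),(b) gives events $\Gc_r\subset\Gc$ with $\limsup_r\P(\Gc\setminus\Gc_r)\le\eta$ on which $|Z|_{r'}\le\alpha\eps_0/C$ and $|X_0|\le r$. Use Lemma~\ref{lem:cover} and a net of polynomial size for $X_0$. For large $r$, we get a random path $\hat Z$ with at most $e^{\beta_1r}$ values such that $\|Z-\hat Z\|_\infty\le\alpha\eps_0$ on $\Gc_r$.

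Let $S$ be the list of the values $G^v_{u_k}$, $1\le k\le K+1$, rounded to $(\alpha\eps/\sqrt d)\mathbb Z^d$. With probability tending to one, $\sum_k|w_k(t)|\le2\sqrt{dt}\,K$. On this event the integer increments of $S$ have total $\ell^1$ norm at most $CK\sqrt t/\alpha$. Hence $S$ takes at most $n_S:=\exp(CK\log(t/\alpha))$ values there.

\step{Step 2. Codebooks.} For each of the finitely many matrices $\bar\sigma_k$, choose a pair $(w,Y)$ admissible for $R(t,\bar\sigma_k)$, with $Y_0=0$ and $I(w;Y)\le R(t,\bar\sigma_k)+1$. Let $\nu_k$ be the law of $Y$, and put $f_k(x)=-\log\nu_k\{y:[\bar\sigma_kx-y]\le1\}$. The conditional law of $Y$ given $w=x$ is carried by this set, so $\E f_k(w)\le I(w;Y)$. By the law of large numbers, $\sum f_k(w_k)\le\sum R(t,\bar\sigma_k)+2K$ with probability tending to one.

Draw $\lceil\exp(\sum R(t,\bar\sigma_k)+3K)\rceil$ independent words $(y_k)_k$ from $\bigotimes_k\nu_k$. With probability tending to one, some word satisfies $[\bar\sigma_kw_k-y_k]\le1$ for all $k$. Fix a realization of the words for which this probability still tends to one.

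The centers of the paths $\bar\sigma_kw_k-y_k$ lie in the unit ball. Round them to points $z_k$ of an $\alpha$-net. On block $k$, approximate $X$ by $\hat Z+S_k+\eps_k(y_k+z_k)$. On $\Gc_r\cap\{V=v\}$, outside an event of vanishing probability, the error is at most $(1+3\alpha)\eps$.

To make the codewords continuous, interpolate them linearly on a grid so fine that $X$ is within $\alpha\eps$ of its own interpolation with probability $1-1/r$. This adds at most $\alpha\eps$ to the error. The logarithm of the number of codewords is at most $\sum R(t,\bar\sigma_k)+CK\log(t/\alpha)$. By \eqref{eq:blocks}, this is at most $(\Gamma_t^v+\eta/4)/\eps^2$ for large $r$, which is a fixed fraction of $r$ smaller than one. The union over the finitely many $v$ proves (a).

\step{Step 3. Every large set contains many close pairs.} Let $\xi_k$ be the cell of the bridge $w_k^\circ$ in the partition of Lemma~\ref{lem:part} with diameter $\alpha$. The vector $\xi$ is independent of $S$. Apply Lemma~\ref{lem:same} to the cells of the pairs of bridges given by Lemma~\ref{lem:bridge} for the matrices $\bar\sigma_k$. If $(\xi,\xi')\in\Ec$, then $\|\bar\sigma_k(w_k^\circ-w_k'^\circ)\|_\infty\le1+4\alpha$ for all $k$.

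Let $\Omega_v$ be the part of $\Gc_r\cap\{V=v\}$ on which $\xi\in\Tc$ and $S$ takes one of its $n_S$ typical values. Put $\Ec_v=\{\|X-X'\|_\infty\le(1+7\alpha)\eps\}$. A pair in $\Omega_v^2$ with $\hat Z=\hat Z'$, $S=S'$ and $(\xi,\xi')\in\Ec$ belongs to $\Ec_v$. We claim that, for each $\delta_0>0$ and all large $r$,
\begin{equation}\label{eq:dense}
F\subset\Omega_v,\quad\P(F)\ge\delta_0\quad\Longrightarrow\quad(\P\otimes\P)(F^2\cap\Ec_v)>e^{-r}.
\end{equation}

Choose $F_1\subset F$ on which $\hat Z$ is constant, with $\P(F_1)\ge\delta_0e^{-K/(2L^5)}$. The values $s$ with $\P(F_1\mid S=s)<\P(F_1)/2$ carry at most half of $\P(F_1)$. Hence some $s$ satisfies
\[
\P(F_1\mid S=s)\ge\P(F_1)/2,\qquad\P(S=s)\ge\P(F_1)/(2n_S).
\]
Put $g(x)=\P(F_1\mid S=s,\xi=x)$. Then $g\le\1_\Tc$ and, by independence, $\E g(\xi)=\P(F_1\mid S=s)\ge e^{-K/L^5}$ for large $r$. Lemma~\ref{lem:same} gives
\begin{align*}
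(\P\otimes\P)(F^2\cap\Ec_v)&\ge\P(S=s)^2\exp\Big(-\sum_k\hat R(t,\bar\sigma_k)-\alpha tK-6K\Big)\\
&\ge\exp\Big(-\sum_k\hat R(t,\bar\sigma_k)-\alpha tK-CK\log(t/\alpha)\Big).
\end{align*}
By \eqref{eq:blocks}, the last expression is at least $\exp(-(\hat\Gamma_t^v+\eta/3)/\eps^2)>e^{-r}$ for large $r$. This proves \eqref{eq:dense}.

\step{Step 4. A maximal plan.} The densities of the symmetric $r$-plans carried by $\Ec_v\cap\Omega_v^2$ form a closed, bounded, convex subset of $L^2(\P\otimes\P)$. By weak compactness, one of them, $\kk$, has maximal mass. Let $f\le1$ be its marginal density. The function
\[
\kk+(1-e^{-r}\kk)\,(1-f(\omega))(1-f(\omega'))\,\1_{\Ec_v\cap\Omega_v^2}
\]
belongs to the same set. Maximality therefore forces $\kk=e^r$ a.e.\ on $F^2\cap\Ec_v$, where $F=\Omega_v\cap\{f<1\}$. The total mass is at most one, so $(\P\otimes\P)(F^2\cap\Ec_v)\le e^{-r}$. By \eqref{eq:dense}, $\P(F)\to0$, and the plan has mass $\P(\Omega_v)-o(1)$. The sets $\Omega_v$ are disjoint and cover $\Gc_r$ up to probability $o(1)$. Summing over $v$ proves (b).
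\end{proof}

\subsection{Proofs of the main results}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:const}\textup{(i)}]
Let $\eta<1/2$, $b=1$ and $\|\sigma\|,\|\sigma'\|\le1$, and take $X=\sigma W$. Apply Proposition~\ref{prop:upper} with block length $t'$ and constant frozen volatility $\sigma$. Test the resulting codebooks against Proposition~\ref{prop:lower} with block length $t$ and constant frozen volatility $\sigma'$. For $t,t'\ge t_0(\eta)$ and $\|\sigma-\sigma'\|\le\beta(t,\eta)$, this gives
\[
R(t,\sigma')/t\le R(t',\sigma)/t'+2\eta .
\]
Plans give the same inequality for $\hat R$. The case $\sigma'=\sigma$ is the uniform Cauchy property. Fixing $t=t_0(\eta)$ and letting $t'\to\infty$ then gives $\kappa(\sigma'^2)\le\kappa(\sigma^2)+4\eta$ for nearby matrices, which proves continuity. Brownian scaling gives $R(t,\alpha\sigma)=R(\alpha^2t,\sigma)$. This extends the limit to all of $\mathbb S_+$ and proves homogeneity. The same arguments apply to $\hat\kappa$.
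\end{proof}

\begin{corollary}\label{cor:prob}
Let $X$ be an It\^o process, and let $\eta>0$.

\textup{(a)} For all codebooks with $|\Ac_r|\le e^r$ and all $r$-plans $\gamma_r$,
\[
\P(r\,d_\infty(X,\Ac_r)^2<\Gamma-\eta)\to0,\qquad\gamma_r(r\|X-X'\|_\infty^2<\hat\Gamma-\eta)\to0 .
\]

\textup{(b)} If $\Theta_X<\infty$ a.s., then for all large $r$ there is a codebook with $|\Ac_r|\le e^r$ and $\P(r\,d_\infty(X,\Ac_r)^2>\Gamma+\eta)\le\eta$. There is also a symmetric $r$-plan of mass at least $1-\eta$ carried by $\{r\|X-X'\|_\infty^2\le\hat\Gamma+\eta\}$.
\end{corollary}
\begin{proof}
On each interval of the uniform $n$-grid, replace $\sigma$ by its average over the preceding interval, and by $0$ on the first one. By Jensen's inequality, these maps are contractions for $\|\cdot\|_{L^2}$ and $\|\cdot\|_{(2)}$. They converge to the identity on continuous functions, hence on both spaces.

Round the averages to a finite subset of $\mathbb S_+$, with error at most $1/n$ outside an event of probability $1/n$. The averages are determined by $\langle X\rangle$, hence a.s.\ by $X$. We obtain frozen volatilities with $\sigma^{V_n}\to\sigma$ in probability in $L^2([0,1])$, and also for $\|\cdot\|_{(2)}$ in case (b). Since $\kappa$ is continuous and homogeneous, $\int\kappa((\sigma^{V_n})^2)\to\Gamma$ in probability. On $\{\int(m^{V_n})^2\le b\}$,
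\[
\Big|\Gamma_t^{V_n}-\int_0^1\kappa\big((\sigma^{V_n})^2\big)\Big|\le b\sup_{\|\sigma\|\le1}|R(t,\sigma)/t-\kappa(\sigma^2)| .
\]
The same facts hold for $\hat\kappa$.

Given $\eta'>0$, choose $b$ large, then $t$ large, then $\beta$ as in the two propositions for $\eta'$, and finally $n$ large. With probability at least $1-\eta'$, the event $\Gc$ holds and $\Gamma_t^{V_n},\hat\Gamma_t^{V_n}$ are within $\eta'$ of $\Gamma,\hat\Gamma$. Apply the propositions, restricting the plan in (b) to pairs of such outcomes. Since $\eta'$ is arbitrary, the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $r=\log n$ in Corollary~\ref{cor:prob}(a). Fatou's lemma gives $\liminf_n(\log n)^{q/2}e_{n,q}(X)^q\ge\E(\Gamma-\eta)_+^{q/2}$, and (i) follows as $\eta\to0$.

For (ii), note that $\Gamma\le C\Theta_X^2$. Take $r=\log(n/2)$ and the codebook $\Ac_r\cup\Uc_r$, with $\Ac_r$ from Corollary~\ref{cor:prob}(b). For large $n$,
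\[
r^{q/2}e_{n,q}(X)^q\le\E(\Gamma+\eta)^{q/2}+\sup_{\P(F)\le\eta}\E\big[(\sqrt r\,d_\infty(X,\Uc_r))^q;F\big].
\]
By Lemma~\ref{lem:univ}, the last term tends to zero with $\eta$, uniformly in $r$. This proves the limit. The codebook $\Uc_{\log n}$ gives the nonasymptotic bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emp}]
We may assume $\E\|X\|_\infty^p<\infty$, since otherwise $\Wc_p(\mu_N,\mu)=\infty$.

\step{Step 1. Lower bound.} Choose an optimal coupling $\pi_N$ of $\mu_N$ and $\mu$ measurably in the sample \cite[Corollary~5.22]{Vi}. Every atom of $\mu_N$ has mass at least $1/N$, so $\pi_N\le N\mu_N\otimes\mu$. Hence $\E\pi_N$ is a coupling of $\mu$ with itself that has density at most $N$ with respect to $\mu\otimes\mu$. Composing this density with $(X,X')$ gives a $(\log N)$-plan with marginals $\P$ and cost $\E\Wc_p^p(\mu_N,\mu)$. Corollary~\ref{cor:prob}(a) now proves (i), as in the preceding proof.

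\step{Step 2. Completing a plan.} Assume the hypotheses of (ii), and put $r=(1-\eta)\log N$. Let $\kk_1$ be the density of the plan in Corollary~\ref{cor:prob}(b), and let $1-f$ be its marginal density. Then $0\le f\le1$ and $\E f\le\eta$. Partition $\Omega$ into at most $e^r$ events $F_j$ according to the nearest member of $\Uc_r$. Omitting the terms with zero denominator, set
\[
\kk_2(\omega,\omega')=\sum_j\frac{(f\1_{F_j})(\omega)\,(f\1_{F_j})(\omega')}{\E[f;F_j]},\qquad\kk=\kk_1+\kk_2 .
\]
Both marginals of $\kk$ equal one. Each $\kk_i$ has squared $L^2$ norm at most $e^r$, so $\iint\kk^2\le4N^{1-\eta}$. Moreover,
\begin{equation}\label{eq:cost}
r^{p/2}\iint\|X-X'\|_\infty^p\,\kk\le\E(\hat\Gamma+\eta)^{p/2}+2^p\,\E\big[f\,(\sqrt r\,d_\infty(X,\Uc_r))^p\big].
\end{equation}
Since \eqref{eq:log} implies \eqref{eq:loglog}, Lemma~\ref{lem:univ} shows that the last term tends to zero with $\eta$, uniformly in $r$.

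\step{Step 3. Realizing the coupling on the sample.} Write $X_i=X(\omega_i)$ with independent $\omega_i$ of law $\P$, and put $D(\omega')=\frac1N\sum_i\kk(\omega_i,\omega')$. The measure
\[
\frac1N\sum_{i=1}^N\delta_{\omega_i}(d\omega)\,\frac{\kk(\omega_i,\omega')}{1\vee D(\omega')}\,\P(d\omega')
\]
induces a partial coupling of $\mu_N$ and $\mu$. Its expected cost is at most $\iint\|X-X'\|_\infty^p\,\kk$. Its missing mass is $\int(1-D)_+\,d\P$, whose mean is at most $2N^{-\eta/2}$ by the variance bound. Couple the two remaining measures arbitrarily. For every $\varrho>0$, this has expected cost at most
\[
2^p\Big(2\varrho^pN^{-\eta/2}+\E\big[\|X\|_\infty^p;\|X\|_\infty>\varrho\big]\Big).
\]
With $\varrho=N^{\eta/(4p)}$, this is $o((\log N)^{-p/2})$ by \eqref{eq:log}. Combining this with \eqref{eq:cost} and Step~1, and letting $\eta\to0$, we obtain
\begin{equation}\label{eq:mean}
(\log N)^{p/2}\,\E\Wc_p^p(\mu_N,\mu)\to\E\hat\Gamma^{p/2}.
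\end{equation}

\step{Step 4. Almost sure convergence.} Project all paths radially onto the ball of radius $\varrho=N^{1/(4p)}$, and let $T_N$ be the $\Wc_p$ distance between the projections of $\mu_N$ and $\mu$. We have
\[
\frac1N\sum_{i\le N}\|X_i\|_\infty^p\1_{\{\|X_i\|_\infty>\varrho\}}\le(\log\varrho)^{-p/2}\,\frac1N\sum_{i\le N}\psi(\|X_i\|_\infty)^p\1_{\{\|X_i\|_\infty>\varrho\}}.
\]
By \eqref{eq:log} and the strong law, the last average tends to zero a.s.\ and in $L^1$. Hence $\sqrt{\log N}\,|T_N-\Wc_p(\mu_N,\mu)|\to0$ a.s.\ and in $L^p$.

Changing one sample changes $T_N^p$ by at most $(2\varrho)^p/N$. McDiarmid's inequality gives
\[
\P(|T_N^p-\E T_N^p|>N^{-1/8})\le2\exp(-2\cdot4^{-p}N^{1/4}).
\]
The Borel--Cantelli lemma and \eqref{eq:mean} yield almost sure convergence. Together with \eqref{eq:mean}, this implies convergence in $L^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:const}(ii)}\label{ss:const}

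The strict inequality rests on a finite-dimensional fact: moving a Gaussian vector to an independent Gaussian conditioned to lie near it reduces the variance.

\begin{lemma}\label{lem:gap}
Let $\mathsf g$ be the standard Gaussian measure on $\R^n$, and let $\mathcal O$ be a closed, convex, symmetric neighborhood of $0$. Let $P$ be an orthogonal projection of rank $k$ with $|Pz|^2\le k/8$ on $\mathcal O$. Put $\phi(x)=-\log\mathsf g(x+\mathcal O)$. Suppose that $x$ and $y$ have law $\mathsf g$, that $y-x\in\mathcal O$ a.s., and that $I(x;y)\le bk$ with $b>0$. Then
\[
I(x;y)\ge\E\phi(x)+k\delta^2/128,\qquad\delta:=e^{-8b-1}.
\]
\end{lemma}
\begin{proof}
Let $\nu_x=\mathsf g(\cdot\mid x+\mathcal O)$ have mean $m(x)$ and covariance $S(x)$. By Caffarelli's theorem \cite{Ca}, $\nu_x$ is a $1$-Lipschitz image of $\mathsf g$. It therefore inherits the Gaussian Poincar\'e inequality, so that $S\le\Id$, and Talagrand's inequality $W_2^2(\cdot,\nu_x)\le2\KL(\cdot\mid\nu_x)$ for the Euclidean cost \cite{Ta}. The chain rule gives
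\[
I(x;y)=\E\phi(x)+\Delta,\qquad\Delta:=\E\KL(\mathrm{Law}(y\mid x)\mid\nu_x).
\]
Thus there is $y^*$ with conditional law $\nu_x$ given $x$ and $\E|y-y^*|^2\le2\Delta$.

Differentiating the density of $y^*-x$ gives $\nabla m=\Id-S$, and $\E m(x)=0$ by symmetry. By the Gaussian Poincar\'e inequality,
\[
\E|Py^*|^2=\E\tr PS+\E|Pm|^2\le\E\tr P\big(S+(\Id-S)^2\big)=k-\E\tr PS(\Id-S).
\]

Since $y^*-x\in\mathcal O$, we have $\tr PS\le k/8$. The spectral projection $\Pi_+$ of $S$ for $(1/2,1]$ therefore satisfies $\tr P\Pi_+\le k/4$. If $S$ has $j$ eigenvalues below $\delta$, project onto their eigenspaces. A Gaussian has maximal entropy for its covariance, so
\[
\phi(x)=\KL(\nu_x\mid\mathsf g)\ge\tfrac j2(\log(1/\delta)-1)=4bj .
\]
Hence $\E j\le k/4$. The spectral projection $\Pi$ for $[\delta,1/2]$ thus has $\E\tr P\Pi\ge k/2$, and $\E|Py^*|^2\le k(1-\delta/4)$. As $\E|Py|^2=k$, we conclude that $\sqrt{2\Delta}\ge\sqrt k\,\delta/8$.
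\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}\textup{(ii)}]
By homogeneity, let $\Sigma=\sigma^2$ with $\|\sigma\|_\op=1$, and let $e$ be a unit vector with $\sigma e=e$.

\step{Step 1. The lower bound.} Projection onto $e$ shows that $e_{n,1}(\sigma W)$ is at least the quantization error of scalar Brownian motion. The latter is asymptotically at least $\pi/\sqrt{8\log n}$ by \cite{DFMS,DS}. Theorem~\ref{thm:quant} gives $\kappa(\Sigma)\ge\pi^2/8$.

\step{Step 2. The upper bound.} Let $\varphi$ be the positive, $L^2$-normalized principal eigenfunction of the unit ball, and put $\mathsf v=2\nabla\log\varphi$. Brownian motion with variance $2$, conditioned to remain in the ball forever, solves $dD=\sqrt2\,dB+\mathsf v(D)\,du$. It stays in the ball and is reversible with invariant density $\varphi^2$; see \cite{Pi}. Take it stationary, and let $B'$ be an independent Brownian motion. Put
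\[
w=\frac{B'+B}{\sqrt2},\qquad w'=w-(D-D_0)=\frac{B'-B}{\sqrt2}-\int_0^\cdot\mathsf v(D)\,du .
\]
Then $[w-w']\le1$. Also $w'=(B'-\tilde B)/\sqrt2$, where $\sqrt2\,\tilde B=D-D_0+\int_0^\cdot\mathsf v(D)\,du$.

By reversibility, $\bar B_u=(D_{t-u}-D_t-\int_{t-u}^t\mathsf v(D))/\sqrt2$ is a Brownian motion, and $\tilde B_u=\bar B_{t-u}-\bar B_t$. So $\tilde B$ is a Brownian motion independent of $B'$, and $w'$ is Brownian.

The pair $(w,w')$ is a $2d$-dimensional Brownian motion with an adapted drift. Its relative entropy with respect to Wiener measure is at most half the expected energy of the drift \cite[Proposition~1]{Le}. Therefore
\[
\hat R(t,\sigma)\le\hat R(t,\Id)\le I(w;w')\le\frac t2\int4|\nabla\varphi|^2=4\lambda_dt .
\]

\step{Step 3. The gap.} Let $\Phi(t,\sigma)=\E[-\log\mathsf W\{y:[\sigma(w-y)]\le1\}]$. Drawing $y$ from $\mathsf W$ conditioned on this set, and taking $Y=\sigma y$, shows that $R(t,\sigma)\le\Phi(t,\sigma)$.

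Take $t=32k$ and a pair admissible for $\hat R(t,\sigma)$ with $I(w;w')\le\hat R(t,\sigma)+1\le(128\lambda_d+1)k$. Restrict both paths to the grid $2^{-j}\mathbb Z$, and use normalized increments as coordinates. Let $\mathcal O$ be the constraint $[\sigma z]\le1$ on that grid. Let $P$ project onto the $k$ orthonormal functionals $e\cdot(z_{32i}-z_{32(i-1)})/\sqrt{32}$. Each has square at most $1/8$ on $\mathcal O$. Lemma~\ref{lem:gap} and monotone convergence as $j\to\infty$ give a constant $\theta_d>0$ with
\[
\hat R(t,\sigma)+1\ge\Phi(t,\sigma)+\theta_dt .
\]
Hence $\hat\kappa(\Sigma)\ge\kappa(\Sigma)+\theta_d$.

Finally, the proof of \cite[Theorem~6.1]{DL} shows that
\[
\Kc_d=\lim_{t\to\infty}\frac1t\,\E\Big[-\log\sup_{z\in\R^d}\mathsf W\{y:\|z+y-w\|_\infty\le1\}\Big].
\]
If $[y-w]\le1$, then $\|z+y-w\|_\infty\le1+\alpha$ for some $z$ in a fixed finite $\alpha$-net of the unit ball. A union bound and scaling give $\liminf_t\Phi(t,\Id)/t\ge\Kc_d/(1+\alpha)^2$. Letting $\alpha\to0$, we get $\hat\kappa(\Id)\ge\Kc_d+\theta_d$.
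\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{ss:sharp}

\begin{proof}
Throughout, the integers $n_k$ increase sufficiently fast.

\step{Step 1. Time integrability.} We adapt \cite[Example~2.5]{HY}. Let $j=1$ for the drift and $j=2$ for the diffusion integrand. Put $s_k=4^k(\log n_k)^{-1/2}\le1$ and $h_k=s_k(2n_k)^{1/j}$. At time zero, choose $k\ge1$ with probability $2^{-k}$, and then choose $J$ uniformly among the $2n_k$ intervals of a uniform grid. Let the integrand be $h_k\1_J$. Its modular is
\[
\chi(h_k)^js_k^j\log^{j/2}(e+h_k)\le(C4^k\chi(h_k))^j\le1 .
\]

The path moves only on $J$, by $s_k$ or by a centered Gaussian amount of variance $s_k^2$. Thus $\|X\|_\infty$ has all moments. Given $(k,J)$, its terminal value is at least $s_k$ with probability at least $1/7$. Two such paths with the same $k$ and different $J$ are at distance at least $s_k$. A codebook of size $n_k$ therefore stays at distance at least $s_k/2$ from these paths for at least half of the intervals. Hence $e_{n_k,1}(X)\ge2^{-k}s_k/28$, which proves (i).

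\step{Step 2. The tail for quantization.} Put $v_k=k(\log n_k)^{-q/2}$. For $n_k<i\le3n_k$, let $X_0=4^i$ with probability $v_k4^{-iq}/(2n_k)$, and place the remaining mass at $0$. Then $\E X_0^q=\sum v_k<\infty$. The weakened moment is at most $C_q\sum_kk\,\chi(4^{n_k})^q<\infty$.

The intervals $(4^i/2,\,3\cdot4^i/2)$ are disjoint, so $n_k$ points miss at least $n_k$ of those with $n_k<i\le3n_k$. Thus $e_{n_k,q}(X)^q\ge2^{-q-1}v_k$, which proves (ii).

\step{Step 3. The tail for sampling.} Put $x_k^p=kn_k(\log n_k)^{-p/2}$. Let $X_0=x_k$ with probability $1/(4n_k)$, and place the remaining mass at $0$. We may assume that $n_{k+1}\ge2n_k$ and $x_{k+1}\ge2x_k$. Then $X_0\in L^p$, and the weakened moment is at most $C_p\sum_kk\,\chi(x_k)^p<\infty$.

With probability at least $1/2$, all of $n_k$ samples are at most $x_k/2$. On this event,
\[
\Wc_p^p(\mu_{n_k},\mu)\ge\frac{(x_k/2)^p}{4n_k}=2^{-p-2}k(\log n_k)^{-p/2},
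\]
which proves (iii).
\end{proof}

\end{document}
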